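# $bW^+$ Rescattering and the Leading Partial Width Asymmetry in Top and Antitop Decays

Claude

*Autonomous unpublished manuscript*

## Abstract

A charged scalar $H^+$ with complex couplings makes the partial widths of $t$ and $\bar t$ differ. Arens and Sehgal calculated the part of this difference that originates in the $W^+$–$H^+$ propagator. We determine the leading asymmetry in the full gauge theory, with any number of Higgs doublets, in two mass ranges. For $m_H<m_t-m_b$ we obtain the complete result at lowest order, $g^4$, in closed form and for a general neutral scalar sector. It contains a term from the transition $bW^+\leftrightarrow bH^+$ that can exceed the propagator term by two to three orders of magnitude. For $m_H\gg m_t$ the asymmetry falls as $\ln m_H/m_H^2$ and survives when the light quarks are massless. We derive its coefficient with all electroweak exchanges included; photon exchange supplies only 7% of it. Both results obey the $CPT$ sum rule explicitly.

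## 1 Introduction

The difference of partial widths

$$\Delta_f=\Gamma(\bar t\to\bar b\bar f)-\Gamma(t\to bf),\qquad f=l^+\nu_l,\ u\bar d,\ c\bar s, \tag{1}$$

has long been studied in models with a $CP$-violating charged scalar [1–4]. Arens and Sehgal [1] calculated the contribution of the $W^+$–$H^+$ propagator matrix and showed that it satisfies the $CPT$ constraints of Ref. [5]. We call their result, Eqs. (17) and (22) of Ref. [1], $\Delta_f^0$. It is strongly suppressed, its leading term being proportional to $m_\tau^2m_s^2$.

For a scalar heavier than the top, larger terms are known to exist. Atwood et al. [2] observed that one further loop allows the resonant $W$ to contribute. Papavassiliou [4] added the bosonic thresholds of the standard model graphs, omitting those with a $Z$ or a neutral Goldstone boson. To our knowledge, two questions have remained open: (i) what is the complete lowest-order asymmetry when $t\to bH^+$ is allowed, and (ii) what is the leading term for a heavy scalar once all electroweak exchanges are included? The answers are Eqs. (18), (20) and (26) below.

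The charged currents are those of Refs. [1, 6],

$$\mathcal L=-\frac g{\sqrt2}W^+_\mu\big(\bar\nu\gamma^\mu P_Ll+\bar u\gamma^\mu P_Ld\big)+\frac{gH^+}{\sqrt2\,m_W}\Big[\bar u\,(Ym_uP_L+Xm_dP_R)\,d-Zm_l\,\bar\nu P_Rl\Big]+{\rm h.c.}, \tag{2}$$

summed over generations. We embed them in an $SU(2)\times U(1)$ theory with any number of doublets and flavour-diagonal Yukawa couplings. Examples are the Weinberg model [7] and the aligned two-doublet model [8].

Quark mixing and strong interactions are neglected, and rates include radiated photons. Powers of $g$ are counted at fixed masses and fixed $X,Y,Z$, with $g'\sim g$. We write $\Gamma_0$ for the tree-level width of $t\to bW^+$, and $B_f^W$, $B_f^H$ for the branching fractions of $W^+$ and $H^+$. For $V=W,H$ we define

$$x_V=\frac{m_V^2}{m_t^2},\qquad \lambda_V=\big[(m_t^2-m_b^2-m_V^2)^2-4m_b^2m_V^2\big]^{1/2},\qquad \Phi_V=\frac{\lambda_V}{8\pi m_t^2}.$$

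## 2 The Transition Amplitudes

### 2.1 The Transition $bW^+\to bH^+$

Let both decays $t(p)\to b(p')W^+(k)$ and $t(p)\to b(p_b)H^+(q)$ be allowed. Their tree amplitudes are $A_n=V_nu$, where $u$ is the top spinor and

$$V_W=-\frac g{\sqrt2}\,\bar u'\not\epsilon^{\,*}P_L,\qquad V_H=\bar u_b\,(yP_R+zP_L),\qquad y=\frac{gm_tY^*}{\sqrt2\,m_W},\quad z=\frac{gm_bX^*}{\sqrt2\,m_W}. \tag{3}$$

Doublet models have no tree-level $W^\pm H^\mp\gamma$ or $W^\pm H^\mp Z$ vertex. In unitary gauge the two channels are therefore connected only by the top quark in the direct channel and by neutral scalars in the crossed channel.

The top exchange needs care, because it occurs at $p^2=m_t^2$. We define a partial width as the total width, common to $t$ and $\bar t$, times the branching fraction obtained from the residue at the top pole. Keeping the absorptive part of the self-energy, the inverse propagator is $\not p-m_t+\frac i2(R_W+R_H)$. Here $R_n=\sum\int d\Phi_n\,\overline V_nV_n$, that is,

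$$R_W=\Gamma_0\frac{\not p}{m_t}(1-\gamma_5),\qquad R_H=\Phi_H\Big[\frac{E_b}{m_t}\not p\,\big(|y|^2P_R+|z|^2P_L\big)+m_b\big(yz^*P_R+y^*zP_L\big)\Big], \tag{4}$$

with $E_b=p\cdot p_b/m_t$.

Introduce $\Lambda_\pm=(m_t\pm\not p)/2m_t$. The block $\Lambda_+(R_W+R_H)\Lambda_+$ is the total width times $\Lambda_+$, and only displaces the pole. The off-diagonal block changes the spinor in the residue to $u+\delta u$, with

$$-2m_t\,\delta u+\tfrac i2\Lambda_-(R_W+R_H)\,u=0 .$$

Hence $A_f$ acquires the term $\frac i2\sum_n\int d\Phi_n\,M^s_{fn}A_n$, where

$$M^s_{fn}=\frac1{2m_t}V_f\,\Lambda_-\overline V_n . \tag{5}$$

This is the tree-level top exchange with its pole removed.

For the crossed channel, let $\eta=\sum_jw_jh_j/\sqrt2$ be the neutral partner of $H^+$, expanded in real fields $h_j$ of mass $m_j$. The couplings needed are

$$\mathcal L_0=\Big[\frac{ig}{\sqrt2}W^{+\mu}\big(\eta\,\partial_\mu H^--H^-\partial_\mu\eta\big)+{\rm h.c.}\Big]+\sum_jh_j\,\bar b\,(\xi_jP_L+\xi_j^*P_R)\,b . \tag{6}$$

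With $\hat t=(q-k)^2$ they give

$$M^t_{HW}=\sqrt2\,g\,(\epsilon\cdot q)\sum_j\frac{\bar u_b\,(c_jP_L+c_j'P_R)\,u'}{\hat t-m_j^2},\qquad c_j=\frac{w_j\xi_j}{\sqrt2},\quad c_j'=\frac{w_j\xi_j^*}{\sqrt2}. \tag{7}$$

By gauge invariance, the term $zH^-\bar bP_Lt$ is accompanied by $z\eta^*\bar bP_Lb$. Since the neutral mixing matrix is orthogonal, it follows that

$$\sum_jc_j=z,\qquad\sum_jc_j'=0 . \tag{8}$$

### 2.2 The Induced Tensor Interaction

Now let the additional doublets have masses $M_k\gg m_t$ and couplings $Y_k,Z_k$, with the quartic couplings held fixed. Below these masses they are described by operators of dimension six. Two of the operators concern us:

$$\mathcal L_{\rm eff}\supset C_S\,O_S+C_T\,O_T+{\rm h.c.},\qquad O_S=(\bar L^i\tau_R)\,\varepsilon_{ij}\,(\bar Q^jt_R),\quad O_T=(\bar L^i\sigma^{\mu\nu}\tau_R)\,\varepsilon_{ij}\,(\bar Q^j\sigma_{\mu\nu}t_R). \tag{9}$$

Here $L$ and $Q$ are the third-generation doublets and $\varepsilon_{12}=1$. Tree-level exchange gives $C_T=0$ and

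$$C_S=\sum_kC_S^{(k)},\qquad C_S^{(k)}=-\frac{g^2m_tm_\tau}{2m_W^2}\,\frac{Y_k^*Z_k}{M_k^2}. \tag{10}$$

We use two published results.

- At one loop, $C_T$ receives anomalous-dimension terms only from itself, from $O_S$, from dipole operators and from vector-type lepton–quark operators [9].
- Scalar doublets generate neither of the last two classes at tree level [10].

Thus only the mixing of $O_S$ into $O_T$ matters. It is known [9, 11], but we rederive it to fix its sign in our conventions and to separate the exchanges.

The operators contain four right-handed Weyl fields, $\bar L,\tau_R,\bar Q,t_R$. Label them $1,\dots,4$, with gauge generators $T_i$ and Pauli matrices $\vec\sigma_i$. Wave-function renormalisation can be distributed over pairs by means of $T_i^2=-\sum_{j\ne i}T_i\cdot T_j$. The contribution of a pair to $16\pi^2\,d/d\ln\mu$ then depends only on its total spin. From the anomalous dimensions of the scalar and tensor currents, it is $6g_a^2\,T_i\cdot T_j$ for spin 0 and $-2g_a^2\,T_i\cdot T_j$ for spin 1, for each gauge group $a$. The sum over pairs is therefore

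$$-2\sum_ag_a^2\sum_{i<j}(T_i\cdot T_j)_a\;\vec\sigma_i\cdot\vec\sigma_j . \tag{11}$$

Acting on $O_S$, we have $\vec\sigma_1=-\vec\sigma_2$, $\vec\sigma_3=-\vec\sigma_4$ and $\vec\sigma_2\cdot\vec\sigma_4\,O_S=\frac14O_T$. The $O_S$ term in the evolution of $C_T$ is then

$$16\pi^2\frac{dC_T}{d\ln\mu}=-\frac12\sum_ag_a^2\,\big[(T_2-T_1)\cdot(T_4-T_3)\big]_a\,C_S=\frac{3g^2+5g'^2}{8}\,C_S . \tag{12}$$

The bracket equals $-\frac34$ for $SU(2)$, $(-\frac32)(\frac56)$ for hypercharge, and zero for colour. Equation (12) agrees with Ref. [9]. Integrating from each $M_k$ down to $m_t$ gives

$$C_T(m_t)=-\frac{3g^2+5g'^2}{128\pi^2}\sum_kC_S^{(k)}\ln\frac{M_k}{m_t}+O(M^{-2}). \tag{13}$$

The remainder is the one-loop matching term, which contains no large logarithm.

## 3 Difference of Partial Widths

### 3.1 Asymmetry for a Light Charged Scalar

Assume that one charged scalar lies below $m_t-m_b$. Its mass is to be separated by many widths from this threshold and from $m_W$. Assume also that $m_j>|m_H-m_W|$ for all $j$, so that $W^+$ and $H^+$ cannot decay into each other.

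The rate for $t\to bf$ consists of two resonant terms, each a two-body width times a branching fraction, and a non-resonant part. At order $g^4$ an asymmetry can arise in three ways.

(a) A resonant tree amplitude interferes with a non-resonant one. After integration over the angles of $f$, this happens only when $f$ has angular momentum $J=0$.

(b) One fermion pair rescatters into another, or produces $W^+$–$H^+$ mixing. Without quark mixing, different pairs are connected only by annihilation into $W^+$ or $H^+$. The transverse $W$ has real couplings, so again only $J=0$ contributes.

(c) The two-body states $bW^+$ and $bH^+$ rescatter into each other.

Elastic rescattering gives no asymmetry [5]. Contributions (a) and (b) are the propagator graphs summed in Ref. [1]. They make up $\Delta_f^0$, which is of order $g^4$ here because of the $H^+$ pole. It remains to calculate (c).

With $M=M^s+M^t$, the two-body amplitude is $A_f+\frac i2\sum_n\int d\Phi_nM_{fn}A_n$. Dispersive corrections do not affect the asymmetry at this order. Passing to the antitop conjugates the couplings but leaves the explicit factor $i$ unchanged. Hence the cut $n$ contributes to the channel $f$ the amount

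$$\Delta_f(n)=\frac1{2m_t}\,{\rm Im}\sum_{\rm spins}\int d\Phi_f\,d\Phi_n\;A_f^*M_{fn}A_n . \tag{14}$$

Since $M$ is Hermitian, $\Delta_W(H)=-\Delta_H(W)$. We write $\Delta_H\equiv\Delta_H(W)$.

For the top exchange, Eq. (4) gives $\Lambda_-R_Wu=\Gamma_0\gamma_5u$. Its contribution to $\Delta_H$ is

$$\frac{\Gamma_0}{4m_t^2}\,{\rm Im\,Tr}\big[(\not p+m_t)R_H\gamma_5\big]=\frac{m_b}{m_t}\,\Gamma_0\,\Phi_H\,{\rm Im}(yz^*). \tag{15}$$

For the neutral exchange, the sum over $W$ polarisations produces the vector $v=-q+k\,(k\cdot q)/m_W^2$, which obeys $v\cdot k=0$. Put $\alpha=p\cdot v=p'\cdot v$ and $\beta=p_b\cdot v$. Then $\sum A_H^*M^t_{HW}A_W=2g^2\sum_jN_j/(m_j^2-\hat t)$, where

$$\begin{aligned}N_j&=\tfrac12{\rm Tr}\big[(\not p+m_t)(y^*P_L+z^*P_R)(\not p_b+m_b)(c_jP_L+c_j'P_R)(\not p\,'+m_b)\not v\,P_L\big]\\&=c_jz^*\big[\alpha\;p_b\cdot(p+p')-\beta\;p\cdot p'\big]+m_bm_t\,y^*\big(c_j\alpha+c_j'\beta\big)+m_b^2\,c_j'z^*\alpha .\end{aligned} \tag{16}$$

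No Levi-Civita term occurs, because only three momenta are independent. The scalar products are

$$\begin{aligned}&2k\cdot q=m_H^2+m_W^2-\hat t,\qquad 2p_b\cdot p'=2m_b^2-\hat t,\\&2p\cdot p'=m_t^2+m_b^2-m_W^2,\qquad 2p\cdot p_b=m_t^2+m_b^2-m_H^2,\\&\alpha=-\frac{m_t^2+m_H^2-m_b^2}2+\frac{m_t^2+m_W^2-m_b^2}{2m_W^2}\,k\cdot q,\qquad\beta=\alpha+m_H^2-\frac{(k\cdot q)^2}{m_W^2}.\end{aligned} \tag{17}$$

The variable $\hat t$ is linear in the cosine of the scattering angle. It ranges between the non-positive values

$$t_\pm=t_0\pm\frac{\lambda_W\lambda_H}{2m_t^2},\qquad t_0=2m_b^2-\frac{2(p\cdot p')(p\cdot p_b)}{m_t^2}.$$

The two phase-space integrals thus reduce to $\int d\hat t/(64\pi^2m_t^2)$. Adding Eq. (15), we find, with the full dependence on $m_b$,

$$\boxed{\;\Delta_H=\frac{g^2m_b^2\,\lambda_H}{16\pi\,m_W^2m_t^2}\,\Gamma_0\,{\rm Im}(XY^*)+\frac{g^2}{64\pi^2m_t^3}\sum_j{\rm Im}\,I_j\;} \tag{18}$$

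As $N_j$ is a quadratic polynomial in $\hat t$, the integral is elementary:

$$I_j=\int_{t_-}^{t_+}\frac{N_j(\hat t)\,d\hat t}{m_j^2-\hat t}=N_j(m_j^2)\ln\frac{m_j^2-t_-}{m_j^2-t_+}-\frac{\lambda_W\lambda_H}{m_t^2}\,\frac{dN_j}{d\hat t}\bigg|_{\hat t=(m_j^2+t_0)/2}. \tag{19}$$

Multiplying the two-body asymmetries by the branching fractions gives the complete lowest-order result for every lepton and quark channel:

$$\boxed{\;\Delta_f=\Delta_f^0+\big(B_f^H-B_f^W\big)\,\Delta_H+O(g^6)\;} \tag{20}$$

If the heavier charged scalars are not decoupled, their exchange adds to $\Delta_f^0$. The second term keeps the same form.

Equation (18) simplifies when $\eta$ is itself a mass eigenstate, of mass $M_0$. By Eq. (8), the imaginary part of $\sum_jN_j$ is then $m_bm_t\,\alpha\,{\rm Im}(y^*z)$. Put $x_0=M_0^2/m_t^2$ and neglect $m_b$ in the kinematics. Then

$$\alpha=\frac{(1-x_W)(x_H-x_W)m_t^2-(1+x_W)\hat t}{4x_W},\qquad\Gamma_0=\frac{g^2m_t(1-x_W)^2(1+2x_W)}{64\pi x_W},$$

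and we obtain

$$\begin{aligned}\frac{\Delta_H}{\Gamma_0}&=\frac{g^2m_b^2}{16\pi m_W^2}\,(1-x_H)\,F\;{\rm Im}(XY^*),\\F&=1-2\,\frac{1+x_W+\big[(1-x_W)(x_H-x_W)-(1+x_W)x_0\big]\,\ell}{(1-x_W)(1+2x_W)},\end{aligned} \tag{21}$$

where $\ell=T^{-1}\ln(1+T/x_0)$ and $T=(1-x_W)(1-x_H)$.

### 3.2 Asymmetry for Heavy Charged Scalars

We now take $M_k\gg m_t$ and set all fermion masses except $m_t$ and $m_\tau$ to zero. In this limit $\Delta_f^0$ vanishes identically. We work to lowest order in $m_\tau$ and to first order in the dimension-six coefficients.

We first determine which operators produce an asymmetry through their tree graphs, with the $W$ width and the associated fermion cuts included.

- Corrections to the $W$ vertices preserve the factorisation of the resonant rate into two tree-level rates, and each of these is $CP$-even.
- Vector-type four-fermion operators that interfere with $W$ exchange are Hermitian, so their coefficients are real.
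- Scalar operators interfere only with the longitudinal $W$. Its sole absorptive part is now the $\tau\nu$ cut, which is elastic and cancels.
- Tensor operators interfere with the resonant $W$, at the price of a mass in each fermion pair. This leaves $O_T$ alone.

To calculate the effect of $O_T$, let $q$ denote the total momentum of the pair $f$. Let $P_r$ be the amplitude for $t\to bW_r$, with polarisation $r$. Let $a_{nr}$ be the amplitude for $W_r\to n$, and $K_n$ the contact amplitude for $t\to bn$. Define

$$\langle a,a'\rangle=\tfrac12\sum_{\rm spins}\int d\Phi_n\,a^*a',\qquad\langle a_{nr},a_{nr'}\rangle=\gamma_n\delta_{rr'},\qquad\gamma=\sum_n\gamma_n .$$

A pair created at the contact vertex can annihilate into the $W$. Including this cut, the $J=1$ amplitude is

$$A_f=K_f+D\sum_ra_{fr}\Big(P_r+i\sum_n\langle a_{nr},K_n\rangle\Big),\qquad D=\frac1{m_W^2-q^2-i\gamma}. \tag{22}$$

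The dispersive part of the same loop is a vertex correction of the first kind above.

Put $\omega_n=\sum P_r^*\langle a_{nr},K_n\rangle$, summed over $r$ and the spins of $t$ and $b$. Using ${\rm Im}\,D=\gamma|D|^2$, the $CP$-odd part of the rate is

$$\frac{d\Gamma_f^{\rm odd}}{dq^2}=\frac{m_t^2-q^2}{32\pi^2m_t^3}\;2|D|^2\sum_n\big(\gamma_n\,{\rm Im}\,\omega_f-\gamma_f\,{\rm Im}\,\omega_n\big). \tag{23}$$

For $O_T$, only $\omega_{\tau\nu}$ is non-zero. The $W$-exchange amplitude is $-\frac12g^2D$ times the product of left-handed currents, and the spin sum in the interference is

$${\rm Tr}\big[\not p_\nu\sigma^{\mu\nu}P_R(\not p_\tau-m_\tau)\gamma^\rho P_L\big]\;{\rm Tr}\big[\not p_b\sigma_{\mu\nu}P_R(\not p+m_t)\gamma_\rho P_L\big]=48\,m_\tau m_t\;p_\nu\cdot p_b . \tag{24}$$

This follows from the identity

$${\rm Tr}[G\sigma^{\mu\nu}P_R]\,{\rm Tr}[G'\sigma_{\mu\nu}P_R]=8\,{\rm Tr}[GG'P_R]-4\,{\rm Tr}[GP_R]\,{\rm Tr}[G'P_R],$$

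applied to $G=\gamma^\rho\not p_\nu$ and $G'=\gamma_\rho\not p_b$. The angular average of $p_\nu\cdot p_b$ is $(m_t^2-q^2)/4$, so

$$\omega_{\tau\nu}=-\frac{3g^2}{8\pi}\,m_\tau m_t\,(m_t^2-q^2)\,C_T .$$

The part of $\omega_{\tau\nu}$ that enters Eq. (23) changes sign for the antitop. With $\gamma|D|^2\to\pi\delta(q^2-m_W^2)$ we get

$$\frac{\Delta_f}{\Gamma_0}=\big(\delta_{f,\tau\nu}-B_f^W\big)\,\frac{3\,m_\tau m_W^2}{\pi\,m_t\,(1+2x_W)}\,{\rm Im}\,C_T . \tag{25}$$

In the doublet model, the asymmetry at order $g^6$ has two parts. One is Eq. (25) with the one-loop coefficient $C_T(m_t)$. The other consists of the one-loop matrix elements, including real photon emission, of the operators generated at tree level. When these are renormalised at $\mu=m_t$ they involve only standard model masses, and depend on the $M_k$ only through coefficients of order $M^{-2}$. The logarithm therefore comes entirely from Eq. (13). Inserting Eq. (10), we arrive at

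$$\boxed{\;\frac{\Delta_f}{\Gamma_0}=\big(\delta_{f,\tau\nu}-B_f^W\big)\,\frac{3g^2\,(3g^2+5g'^2)\,m_\tau^2}{256\pi^3\,(1+2x_W)}\sum_k\frac{{\rm Im}(Y_k^*Z_k)}{M_k^2}\,\ln\frac{M_k}{m_t}+O(M^{-2})\;} \tag{26}$$

The coefficient of the logarithm does not depend on the quartic couplings.

## 4 Comments

(i) Equations (14) and (23) are antisymmetric under exchange of the observed channel and the cut, as Wolfenstein [5] requires. Since $\sum_fB_f^W=\sum_fB_f^H=1$ and $\sum_f\Delta_f^0=0$, both Eq. (20) and Eq. (26) give $\sum_f\Delta_f=0$. The mechanism behind Eq. (25), interference with the $W$ width together with a compensating cut, is due to Ref. [12]. It has been applied to contact interactions in $t\to b\bar bc$ [13].

(ii) Three limits test Section 3.1.

- For a longitudinal $W$ at high energy, the top exchange tends to $(g/\sqrt2m_W)\,z\,\bar u_bP_Lu'$. By Eq. (8), the neutral exchange (7) cancels this growing term.
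- For $M_0\to\infty$, $F\to1$, which is the top exchange alone.
- For $x_W\to0$ and $M_0=m_H$, $F\to-1$, as the equivalence theorem demands. The Goldstone boson then has no trilinear coupling to $H^-\eta$, and it couples to $t_R$, which reverses the sign of $\gamma_5$ in $R_W$.

(iii) Related loop graphs have been studied in other settings. The flavour-changing top self-energy gives a very small asymmetry through the Kobayashi–Maskawa phase [14]. Loops with a $W$ and a neutral scalar occur in the asymmetry of $H^+\to t\bar b$ [15]. The first term of Eq. (18) is instead flavour-diagonal. It needs no mixing because the $H^+$ vertex contains both chiralities.

(iv) For illustration we evaluate the formulae with $m_t=172.5$, $m_W=80.4$, $m_b=2.8$, $m_\tau=1.78$ and $m_s=0.052$ GeV, and with $g^2=0.426$, $g'^2=0.128$. At $m_H=130$ GeV, Eq. (21) gives

$$\Delta_H/\Gamma_0=4.4\times10^{-6}\,F\,{\rm Im}(XY^*).$$

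Here $F=0.73$ for $M_0=300$ GeV and $F=-0.14$ for $M_0=m_H$. The neutral scalars can thus reverse the sign of the effect.

Let $|Z|$ be large, so that $H^+\to\tau^+\nu$ dominates, and neglect $m_bm_c$ against $m_tm_s$. The pole term of Ref. [1] is then

$$\Delta^0_{\tau\nu}=-\frac{3g^4m_s^2m_t^3(1-x_H)^2}{512\pi^2m_W^4}\,{\rm Im}(XY^*).$$

The new term in Eq. (20) is about $-900F$ times this. The contrast is greater still in the electron channel. There $\Delta_{e\nu}^0\propto m_e^2$, whereas the new term $-\Delta_H/9$ does not depend on $m_e$.

(v) For one heavy scalar, with the same approximation, Ref. [1] gives

$$\Delta^0_{\tau\nu}=-\frac{g^6m_\tau^2m_s^2m_t^5}{2^{14}\pi^4m_W^6m_H^2}\,{\rm Im}(XY^*-XZ^*-YZ^*).$$

At $m_H=1$ TeV the logarithmic term of Eq. (26) is $\Delta_{\tau\nu}/\Gamma_0=1.1\times10^{-9}\,{\rm Im}(Y^*Z)$. For $X=0$ this is larger in magnitude by a factor of about $7\times10^6$.

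The thresholds of Ref. [4] multiply a tree-level $H^+$ exchange, so they carry no $\ln m_H$ and belong to the remainder of Eq. (26). Photon exchange alone does not approximate the logarithm. Using electric charges in Eq. (12) gives $e^2/6$, which is 7% of $(3g^2+5g'^2)/8$. The $Z$ supplies 49%, and the $W$ together with the heavy neutral scalars supplies the remaining 44%.

(vi) We have not calculated the non-logarithmic term in Eq. (26). It matters unless $\ln(M_k/m_t)$ is large, and for a scalar only slightly heavier than the top our result does not replace the estimates of Refs. [2, 4]. The light-scalar result (20) is complete at its order and has no such limitation. For couplings of order one, the asymmetries remain far too small to measure in both mass ranges.
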